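\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}

\title{Online Flexible Busy Time Scheduling with Submodular Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs arrive online with deadlines, and each timeslot is charged for the machines needed by the jobs that run in it. For identical jobs on heterogeneous machines, this charge is essentially a concave function of the number of jobs, and a constant competitive ratio is known. We let the charge be an arbitrary monotone submodular function of the set of jobs. This model includes jobs that need any number of resources, submodular joint replenishment, and multi-level aggregation. The competitive ratios known at this generality are logarithmic.

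We prove that every such cost function admits a deterministic $O((\log\log T)^9)$-competitive algorithm, where $T$ bounds the length of a job's window. The same ratio holds with arbitrary nondecreasing delay costs, and also for jobs of uniform processing time. The result is information-theoretic: the algorithm is obtained through the minimax theorem, and we do not claim that it is efficient.
\end{abstract}

\section{Introduction}

In busy time scheduling, each job must run inside a given window, and the scheduler pays for every timeslot in which a machine is on. Calinescu, C\u{a}linescu, Davies, Khuller and Zhang \cite{source} studied the online problem on heterogeneous machines, whose types differ in cost and capacity. They obtained a constant competitive ratio for jobs of equal size and equal processing time. Their algorithm relies on jobs being interchangeable: the price of a batch depends only on its size, so batches can be filled in order of deadline. They identify jobs with different resource requirements as an obstacle to this approach.

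Batching pays off because of economies of scale, and the standard general model of such economies is submodularity. We therefore consider the following problem, \emph{Submodular Busy Time Scheduling}. A unit-processing-time job $j$ is revealed at its integral release time $r_j$, together with its integral deadline $d_j$. It must be run in a timeslot of its window $[r_j,d_j]$. A timeslot in which the set $S$ is run costs $f(S)$, where $f$ is a known monotone submodular function with $f(\emptyset)=0$. The goal is to minimize the total cost.

Up to a factor of 2, the unit-job problem of \cite{source} is the case in which $f(S)$ depends only on $|S|$. If jobs are orders for items, we get the online submodular joint replenishment problem with deadlines. If jobs sit at the nodes of a rooted tree, and $f(S)$ is the weight of the subtree joining $S$ to the root, we get multi-level aggregation.

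Logarithmic ratios are known for all subadditive costs \cite{CPSV,AT}. If windows have at most $T$ timeslots, the ratio $O(\log T)$ is also easy: run each job at the coarsest dyadic point of its window, and charge each of the $O(\log T)$ scales to the optimum. None of these bounds uses submodularity. We show that submodularity improves the dependence on $T$ exponentially.

\subsection{Our results}

Throughout, $T\ge 4$ is a known upper bound on the number of timeslots in a window. The time horizon and the number of jobs are unrestricted. All hidden constants are absolute.

\begin{theorem}\label{thm:main}
For every monotone submodular cost function, Submodular Busy Time Scheduling has a deterministic $O((\log\log T)^9)$-competitive online algorithm.
\end{theorem}

To our knowledge, no $o(\log T)$ bound was known for general submodular costs, even with randomization and unlimited computation. Theorem~\ref{thm:main} also improves on the bounds that are logarithmic in the number $n$ of jobs or job types, whenever $\log\log T=o((\log n)^{1/9})$.

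\begin{theorem}\label{thm:delay}
The bound of Theorem~\ref{thm:main} still holds if running job $j$ at time $t$ incurs an additional delay cost $w_j(t)$. Here $w_j$ is any nondecreasing function with $w_j(r_j)=0$ that is revealed at time $r_j$.
\end{theorem}

Theorem~\ref{thm:delay} covers submodular joint replenishment with delay, and multi-level aggregation with delay on trees of any depth. Hard deadlines are not needed for it. An optimal schedule never lets the delay cost of $j$ exceed $f(\{j\})$, so we may end the window at that point.

Our last result returns to heterogeneous machines. Suppose there are several resources, each rented from its own catalogue of machine types with arbitrary costs and capacities. Each job has an arbitrary demand for each resource. In every timeslot we pay for a cheapest collection of machines that covers the total demand of the running jobs. Thus demands may be split among machines, and may move between machines over time.

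\begin{theorem}\label{thm:machines}
The bound of Theorem~\ref{thm:main} still holds if every job must run for $p$ consecutive timeslots, and each timeslot costs $f$ of the set of running jobs. In particular, it holds for the multi-resource model above, independently of $p$, the number of resources, and the catalogues.
\end{theorem}

We do not obtain a constant ratio, and for the special case treated in \cite{source} the bound proved there is stronger.

\subsection{Related work}

\textbf{Busy time scheduling.}
For unit jobs on heterogeneous machines, \cite{source} proves a deterministic upper bound of 8 and a lower bound of 4. Liu and Tang \cite{LT} treat heterogeneous machines when jobs have heights but no flexibility. Albers and van der Heijden \cite{AH} treat flexible jobs on identical machines.

\textbf{Online joint replenishment and aggregation.}
For subadditive costs, Carrasco et al.\ \cite{CPSV} give a ratio logarithmic in the number of requests, and Azar and Touitou \cite{AT} give one logarithmic in the number of request types. These are the closest earlier results; see \cite{Ezra} for an overview. Set cover costs are subadditive, and for them there are polylogarithmic lower bounds in the size of the set system \cite{ACKT,Tou}. Constant ratios are known for particular submodular functions, such as classical joint replenishment \cite{BKLMS} and weighted cardinality costs \cite{CKU}. Multi-level aggregation \cite{MLA} on trees of depth $D$ has ratio $O(D)$, both with deadlines \cite{BFNT} and with delays \cite{ACKPZ}.

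\textbf{Offline algorithms.}
Cheung et al.\ \cite{CELS} introduced submodular joint replenishment. Bosman and Olver \cite{BO} gave an $O(\log\log T)$-approximation by rounding a linear program over a dyadic decomposition of time. We use the same decomposition, and their result suggested the doubly logarithmic target. Their algorithm needs the whole input in advance.

\textbf{Techniques.}
Kesselheim et al.\ \cite{KMPS} develop the use of the minimax theorem and posterior distributions to design fractional online algorithms, and we take that viewpoint. Lemmas~\ref{lem:doob} and~\ref{lem:decouple} are submodular versions of Doob's maximal inequality and of the classical decoupling of tangent sequences \cite{dlPG}. Our grouping of dyadic levels is the indexing scheme of Fenwick trees \cite{Fen}. The passage from delays to penalties follows an idea of \cite{AT}.

\subsection{Preliminaries}\label{sec:prelim}

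Section~\ref{sec:round} shows that it suffices to run each job with probability $1/2$. Section~\ref{sec:general} constructs such an algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:ext} derives the other two theorems.

Formally, $f$ is defined on the finite subsets of a known universe $\cJ$ of possible jobs, each with its own window. An instance is a finite set $J\subseteq\cJ$. At time $t$ the algorithm learns the jobs of $J$ released at $t$, and then chooses a batch. We write
\[
f(A\mid B)=f(A\cup B)-f(B),\qquad I(A;B)=f(A)+f(B)-f(A\cup B).
\]
Thus $f(A)=f(A\mid B)+I(A;B)$. By monotonicity and submodularity, $f(A\mid B)$ is nonincreasing in $B$, the quantity $I(A;B)$ is nondecreasing in both arguments, and $I(A;B)\ge f(A\cap B)$.

\begin{lemma}\label{lem:sample}
Let $S$ and $B$ be fixed sets, and let $Q$ be a random set with $\Pr[j\in Q]\ge \alpha$ for all $j\in S$. Then $\E f(S\cap Q\mid B)\ge \alpha f(S\mid B)$.
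\end{lemma}
\begin{proof}
Order $S$, and let $y_j$ be the marginal cost of $j$ given $B$ and the predecessors of $j$ in $S$. Then $\sum_{j\in S}y_j=f(S\mid B)$, and $f(S\cap Q\mid B)\ge\sum_{j\in S\cap Q}y_j$.
\end{proof}

\textbf{The time tree.}
Let $k\ge1$ be the least integer such that $L=2^k$ satisfies $2^L\ge 2T$. Then $k=O(\log\log T)$. Take two partitions of time into blocks of $2^L$ timeslots, offset by half a block. Every window lies inside a block of one of them. Assigning each job to such a block and treating the blocks separately loses a factor of 2. So we assume that all windows lie in $\{0,\dots,2^L-1\}$.

A \emph{node} of \emph{level} $\ell\in\{0,\dots,L\}$ is a dyadic interval of $2^\ell$ timeslots. Its first and last timeslots are $s(v)$ and $e(v)$, and its left and right children are $v_{\mathrm l}$ and $v_{\mathrm r}$.

For $1\le g<L$, let $\mu(g)$ be the largest power of 2 dividing $g$, and put $g^-=g-\mu(g)$ and $g^+=g+\mu(g)$. If $v$ has level $g$, then $v^+$ is its ancestor of level $g^+$, and the \emph{cells} of $v$ are its descendants of level $g^-$. The \emph{anchors} of a level $\ell<L$ are $\ell,\ell^-,(\ell^-)^-,\dots,0$. At most $k$ of them are nonzero, and $g\ge1$ is an anchor of $\ell$ if and only if $g\le\ell<g^+$.

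There are $k$ possible values of $\mu(g)$, and for each value the intervals $[g^-,g^+)$ are disjoint. Hence every sequence $F_0\ge\dots\ge F_L\ge0$ satisfies
\begin{equation}\label{eq:scales}
\sum_{g=1}^{L-1}\bigl(F_{g^-}-F_{g^+}\bigr)\le kF_0 .
\end{equation}

Let $B$ assign a set of jobs to each timeslot. It may be a schedule, or a union of schedules. For a set $V$ of timeslots, $B[V]$ denotes the union of the sets assigned to them. Let $F_\ell(B)$ be the sum of $f(B[v])$ over the nodes of level $\ell$. This is nonincreasing in $\ell$, and $F_0(B)=\cost(B)$.

\begin{lemma}\label{lem:overlap}
Let $c$ range over the descendants of a node $U$ at one fixed level, and let $u$ range over the nodes in $U$ above that level. Let $U_{<c}$ and $U_{>c}$ be the parts of $U$ before and after $c$. Then $D=\sum_c f(B[c])-f(B[U])$ satisfies
\[
D=\sum_c I(B[c];B[U_{<c}])=\sum_c I(B[c];B[U_{>c}])=\sum_u I(B[u_{\mathrm l}];B[u_{\mathrm r}]).
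\]
Consequently, deleting jobs from $B$ does not increase $D$, and $\sum_c f(B[c]\cap B[U\setminus c])\le 2D$.
\end{lemma}
\begin{proof}
Each of the three sums telescopes. The consequences follow from the properties of $I$ listed above.
\end{proof}

\section{Warm-up: Rounding a Partial Schedule}\label{sec:round}

A \emph{partial algorithm} is a randomized online algorithm that runs each job at most once, inside its window, and that runs each job of each instance with probability at least $1/2$.

\begin{lemma}\label{lem:round}
For every partial algorithm $\cA$ there is a deterministic online algorithm that runs all jobs, and whose cost on every instance is $O(k^2)\cdot\E\,\cost(\cA)$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:round}}

Fix the instance. Let $x_j(V)$ be the probability that $\cA$ runs $j$ at a time in $V$. These probabilities are known online for all timeslots up to the present one. We run $j$ the first time that one of the following rules applies.
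\begin{enumerate}
\item The time is $s(v)$, where $v\ni d_j$ has level in $[1,L)$, and $x_j(v^+\setminus v)\ge 1/(8k)$.
\item The time is $e(v)<d_j$, we have $x_j(v)\ge1/8$, and the level of $v$ is an anchor of $b$. Here $b$ is the level of the largest node that contains $v$ but not $d_j$.
\item The time is $d_j$.
\end{enumerate}
Within a timeslot, we apply Rule 1 from high levels to low, then Rule 2 from low levels to high, and then Rule 3. Rule 1 is online because $x_j$ vanishes after $d_j$.

Suppose $v\ni d_j$ has positive level, and $j$ has not been run once Rule 1 has been considered at $v$. The timeslots before $v$ are covered by the at most $k$ sets $v^+\setminus v$, $(v^+)^+\setminus v^+$, and so on. Therefore
\begin{equation}\label{eq:before}
x_j([0,s(v)))<1/8 .
\end{equation}
This also holds, trivially, when $v$ is the root.

Let $B$ be the union of two independent runs of $\cA$, so that $\E F_0(B)\le2\,\E\,\cost(\cA)$.

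\emph{Rules 1 and 3.} Suppose $j$ is run at $v$, where $v=\{d_j\}$ for Rule 3. Apply \eqref{eq:before} to the parent of $v$. If $v$ has a left sibling, then Rule 2 did not apply there. So the probability before $s(v)$ is less than $1/4$, and $x_j(v)>1/4$. By Lemma~\ref{lem:sample}, Rule 3 costs at most $4\,\E\,\cost(\cA)$.

A job run by Rule 1 at $v$ lies in $B[v]\cap B[v^+\setminus v]$ with probability at least $1/(32k)$. By Lemmas~\ref{lem:sample} and~\ref{lem:overlap}, Rule 1 costs at most $64k\,\E[F_g(B)-F_{g^+}(B)]$ at level $g$. By \eqref{eq:scales}, the total is at most $64k^2\,\E F_0(B)$.

\emph{Rule 2.} Level 0 costs at most $8\,\E\,\cost(\cA)$. Suppose $j$ is run at a node $v$ of level $g\ge1$. Since $b<g^+$, the node $v^+$ contains $d_j$, and \eqref{eq:before} gives $x_j(v^+)>3/8$. Every cell $c$ of $v$ has $x_j(c)<1/8$, because Rule 2 did not apply at $c$. Hence, with probability at least $\frac18\cdot\frac14$, the first run of $\cA$ puts $j$ in some cell $c$ of $v$ and the second puts it in $v^+\setminus c$. By Lemmas~\ref{lem:sample} and~\ref{lem:overlap}, level $g$ costs at most $64\,\E[F_{g^-}(B)-F_{g^+}(B)]$. By \eqref{eq:scales}, the total is at most $64k\,\E F_0(B)$. \qed

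\subsection{Difficulty in building a partial schedule}

The minimax theorem lets us assume that the instance comes from a known distribution. It is then natural to run a job once the optimum has probably run it. This rule can pay for a single optimal batch many times, because the members of the batch may become likely one at a time.

We proceed in two steps. First, we run a job when the posterior places its optimal time in a suitable node that has just ended. The jobs that escape this step are cheap in total, but they are hidden among the other jobs. Second, we give every job a sequence of checkpoints, drawn in rounds from the posterior. A job is run at the first checkpoint after it starts to look like an escaped job.

The symmetry between a posterior sample and the true instance shows that few rounds are needed. To bound the cost of a round, we use decoupling. It replaces the suspected jobs by similar jobs that the comparison schedule has yet to run, and these can be charged to its future batches.

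\section{Online Algorithms for the General Case}\label{sec:general}

\begin{lemma}\label{lem:core}
Let $\cJ$ be finite, and let $J$ be drawn from a known distribution that gives positive probability to every instance. Let $\opt$ be the expected optimal cost. Then there is a partial algorithm with expected cost $O(k^7)\cdot\opt$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:core}}

Suppose first that $\cJ$ is finite. There are then finitely many deterministic online strategies. The partial algorithms are the distributions over these strategies that satisfy finitely many linear inequalities, so they form a compact convex set.

Let $K=O(k^7)$ be the factor in Lemma~\ref{lem:core}. Consider the payoff $\E\,\cost(\cA)-K\cdot\opt$, which is bilinear in the partial algorithm and the distribution of $J$. Its minimum over partial algorithms is nonpositive for every distribution of full support. By continuity, this holds for every distribution. By the minimax theorem, a single partial algorithm has expected cost at most $K$ times the optimum on every instance. Lemma~\ref{lem:round} turns it into a deterministic $O(k^9)$-competitive algorithm.

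Now let $\cJ$ be arbitrary. A deterministic algorithm chooses, for each time and each finite set of jobs released so far, a subset to run. These choices form a product of finite sets, which is compact. Being feasible and $O(k^9)$-competitive on one instance is a condition on finitely many coordinates. By the finite case, any finitely many of these conditions can be met together. Hence all of them can. \qed

\subsection{Preliminaries to prove Lemma~\ref{lem:core}}

In the next two lemmas, $(\cG_t)$ is a filtration and $t$ ranges over finitely many times. For a sequence of sets, $S_{<t}$ denotes $\bigcup_{t'<t}S_{t'}$.

\begin{lemma}\label{lem:doob}
Let $S_t$ be $\cG_t$-measurable sets, and let $Q_t$ be random sets with $\Pr[j\in Q_t\mid\cG_t]\ge\alpha$ for all $j\in S_t$. Then $\alpha\,\E f(\bigcup_tS_t)\le\E f(\bigcup_t(S_t\cap Q_t))$.
\end{lemma}
\begin{proof}
Put $P_t=S_t\cap Q_t$. Lemma~\ref{lem:sample} and submodularity give
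$\alpha\,\E f(S_t\mid S_{<t})\le \E f(P_t\mid S_{<t})\le\E f(P_t\mid P_{<t})$.
Sum over $t$.
\end{proof}

\begin{lemma}\label{lem:decouple}
Let $S_t$ and $S'_t$ be $\cG_t$-measurable sets with the same conditional law given $\cG_{t-1}$. Then $\E f(\bigcup_tS_t)\le2\,\E f(\bigcup_tS'_t)$.
\end{lemma}
\begin{proof}
The set $P=S_{<t}\cup S'_{<t}$ is $\cG_{t-1}$-measurable. Therefore
\[
\E f(S_t\cup S'_t\mid P)\le \E f(S_t\mid P)+\E f(S'_t\mid P)=2\,\E f(S'_t\mid P)\le2\,\E f(S'_t\mid S'_{<t}).
\]
Sum over $t$, and use the monotonicity of $f$.
\end{proof}

For a node $v$ of level in $[1,L)$, define $\Delta_v(B)=\sum_cf(B[c])-f(B[v])$, where $c$ ranges over the cells of $v$.

\begin{lemma}\label{lem:two}
Let $\phi$ and $\rho$ be schedules that both run every job of a set $G$ inside $v$. For each cell $c$ of $v$, and each node $u\subseteq v$ above the cells, put
\[
D_c=G\cap\phi[c]\cap\rho[c],\qquad
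W_u=G\cap\phi[u_{\mathrm l}]\cap\rho[u_{\mathrm r}],\qquad
W'_u=G\cap\rho[u_{\mathrm l}]\cap\phi[u_{\mathrm r}].
\]
Then $\sum_cf(D_c)+\sum_u\bigl(f(W_u)+f(W'_u)\bigr)\le f(G)+2\Delta_v(\phi)+\Delta_v(\rho)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:overlap}, we may delete all jobs outside $G$. Let $B$ be the union of the two schedules. Summing $f(B[c])+f(D_c)\le f(\phi[c])+f(\rho[c])$ over the cells gives
\[
\Delta_v(B)+\sum_cf(D_c)\le f(G)+\Delta_v(\phi)+\Delta_v(\rho).
\]
Since $W_u\cup W'_u\subseteq B[u_{\mathrm l}]\cap B[u_{\mathrm r}]$, we also have
\[
f(W_u)+f(W'_u)=f(W_u\cup W'_u)+I(W_u;W'_u)\le I(B[u_{\mathrm l}];B[u_{\mathrm r}])+I(\phi[u_{\mathrm l}];\phi[u_{\mathrm r}]).
\]
By Lemma~\ref{lem:overlap}, the right side sums to $\Delta_v(B)+\Delta_v(\phi)$.
\end{proof}

For the rest of this section, fix an optimal schedule $\sigma$ for each instance, and let $\sigma_j$ be the time at which it runs $j$. Let $\cF_t$ be the information given by the jobs released up to time $t$, and write $\Pr_t$ for $\Pr[\,\cdot\mid\cF_t]$. A \emph{sample at time $t$} is an instance drawn, with fresh randomness, from the law of $J$ given $\cF_t$. It agrees with $J$ on all jobs released up to time $t$. Conditioning further on samples at times up to $t$ does not change the law of $J$ given $\cF_t$.

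\subsection{A bound on the jobs that escape the posterior}\label{sec:catch}

Let $\lambda(j)+1$ be the level of the lowest node of positive level that contains the window of $j$. The first step of the algorithm \emph{catches} jobs, and runs them, as follows.
\begin{itemize}
\item A job with $\lambda(j)=0$ is caught at its deadline.
\item A job with $\lambda(j)\ge1$ is caught at the first node $v$ such that the level of $v$ is an anchor of $\lambda(j)$, the time $e(v)$ lies in $[r_j,d_j]$, and $\Pr_{e(v)}[\sigma_j\in v]\ge1/2$. It is run at time $e(v)$. Nodes are ordered by their last timeslot, with lower levels first.
\end{itemize}

For $1\le g<L$ and a node $v$ of level $g^-$, define
\[
X^g_v=\bigl\{j\in\sigma[v]:\ g\le\lambda(j)<g^+,\ \Pr\nolimits_{e(v)}[\sigma_j\in v]<1/2\bigr\}.
\]

\begin{lemma}\label{lem:uncertain}
$\sum_g\sum_v\E f(X^g_v)\le8k\cdot\opt$.
\end{lemma}
\begin{proof}
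Fix $g$ and $v$, and let $U$ be the ancestor of $v$ of level $g^+$. Put $K_v=\{j\in\sigma[v]:\lambda(j)<g^-\}$. These are exactly the jobs with $\lambda(j)<g^-$ whose window lies in $v$, so $K_v$ is known at time $e(v)$.

Let $Z$ be the set $X^g_v$ of a sample at time $e(v)$. Its jobs belong to $J$. Their windows meet $v$, and so lie in $U$. Given $\cF_{e(v)}$ and the sample, each of them lies outside $\sigma[v]$ with probability more than $1/2$. Let $Z^<=Z\cap\sigma[U_{<v}]$ and $Z^>=Z\cap\sigma[U_{>v}]$. Lemma~\ref{lem:sample} gives
\[
\E f(X^g_v)=\E f(Z)\le2\,\E[f(Z^<)+f(Z^>)].
\]
Moreover,
\[
f(Z^<)=f(Z^<\mid K_v)+I(Z^<;K_v)\le f(Z\mid K_v)+I(\sigma[v];\sigma[U_{<v}]),
\]
and similarly for $Z^>$. The pairs $(Z,K_v)$ and $(X^g_v,K_v)$ have the same law. Summing over $v$ and using Lemma~\ref{lem:overlap}, we obtain
\[
\sum_v\E f(X^g_v)\le4\sum_v\E f(X^g_v\mid K_v)+4\,\E[F_{g^-}(\sigma)-F_{g^+}(\sigma)].
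\]

Let $\Phi_\ell$ be the cost of $\sigma$ restricted to the jobs with $\lambda(j)<\ell$. Splitting $X^g_v$ by timeslot and using submodularity gives $\sum_vf(X^g_v\mid K_v)\le\Phi_{g^+}-\Phi_{g^-}$. Now apply \eqref{eq:scales} to the sequences $F_\ell(\sigma)$ and $\cost(\sigma)-\Phi_\ell$.
\end{proof}

Define a schedule $\rho$, as a function of $J$, as follows. If $j$ is caught, then $\rho_j$ is the time at which this happens. Otherwise $\rho_j=\sigma_j$.

For $\lambda(j)\ge1$, the \emph{stations} of $j$ are the nodes that contain $d_j$ and whose level is a nonzero anchor of $\lambda(j)$. There are at most $k$ of them. The highest station starts at a time $a_j>r_j$, and its left sibling contains $r_j$. Assign each job that is never caught to its lowest station containing $\sigma_j$, or to its highest station if none contains $\sigma_j$. Let $Y_w$ be the set of jobs assigned to the node $w$.

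\begin{lemma}\label{lem:catch}
The caught jobs, and the whole schedule $\rho$, have expected cost $O(k)\cdot\opt$. Moreover, $\sum_w\E f(Y_w)\le16k\cdot\opt$.
\end{lemma}
\begin{proof}
The jobs with $\lambda(j)=0$ cost at most $2\,\opt$, since each window lies in a node of level 1. Let $C_v$ be the set of other jobs caught at $v$. By Lemma~\ref{lem:sample}, $\E f(C_v)\le2\,\E f(C_v\cap\sigma[v])$. So level 0 costs at most $2\,\opt$.

Suppose $v$ has level $g\ge1$ and $j\in C_v\cap\sigma[v]$. Then $j$ was eligible, but was not caught, at the cell $c$ of $v$ that contains $\sigma_j$. Hence $j\in X^g_c$. By Lemma~\ref{lem:uncertain}, these levels cost at most $16k\cdot\opt$. The jobs that are never caught add at most $\opt$ to the expected cost of $\rho$.

Now let $j\in Y_w$, where $w$ has level $g$, and let $c$ be the node of level $g^-$ that contains $\sigma_j$. We claim that $e(c)\le d_j$. This is clear if $\sigma_j<a_j$ or $g^-=0$. Otherwise, the choice of $w$ implies that $c$ is not a station of $j$, so $c$ ends before $d_j$. Since $j$ was not caught at $c$, we have $j\in X^g_c$. The node $c$ lies in $w$ or in its sibling. So each set $X^g_c$ is charged by at most two nodes $w$, and Lemma~\ref{lem:uncertain} completes the proof.
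\end{proof}

\subsection{The core algorithm and its analysis}

Set $R=4k^2$ and $\theta=1/(2R)$.

\textbf{Alarms.}
Let $\lambda(j)\ge1$ and $t\ge a_j$, and suppose $j$ has not been caught at or before time $t$. We call $j$ \emph{quiet} at $t$ if $\Pr_{t'}[\rho_j\le t']<\theta$ for all $t'\in[a_j,t]$. The first such time $t$ at which $j$ is not quiet is its \emph{alarm time} $\tau_j$. No job is quiet at its deadline, so every job that is never caught has an alarm time $\tau_j\le d_j$.

At time $t=\tau_j$, the event $\rho_j\le t$ implies that $j$ is never caught and that $\sigma_j\le t$. In that event, $j\in Y_w$ for a station $w$ with $s(w)\le t$. Hence some station with $s(w)\le t$ satisfies $\Pr_t[j\in Y_w]\ge\theta/k$. The highest such station is the \emph{tag} of $j$. Let $N^w_t$ be the set of jobs with alarm time $t$ and tag $w$. Lemmas~\ref{lem:doob} and~\ref{lem:catch} give
\begin{equation}\label{eq:alarms}
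\sum_w\E f\Bigl(\bigcup_tN^w_t\Bigr)\le\frac k\theta\sum_w\E f(Y_w)=O(k^4)\cdot\opt .
\end{equation}

\textbf{Forecasts.}
For every node $v$ of level in $[1,L)$, the algorithm draws a sample at time $s(v)$. The \emph{forecast} $\phi^v$ is the schedule $\rho$ of this sample. Nodes that start together are processed from high levels to low. We have $\E\Delta_v(\phi^v)=\E\Delta_v(\rho)$. By \eqref{eq:scales} and Lemma~\ref{lem:catch},
\begin{equation}\label{eq:Delta}
\Delta:=\sum_v\E\Delta_v(\rho)\le k\,\E\,\cost(\rho)=O(k^2)\cdot\opt .
\end{equation}

\textbf{Itineraries.}
Each pair $(j,w)$, where $w$ is a station of $j$, has an \emph{itinerary}. It is a sequence of nested nodes $w=v_0,v_1,\dots$, all containing $d_j$. Round $q$ takes place at time $s(v_q)$ if $j$ is quiet at that time; otherwise the itinerary ends. A round takes place only at a node of positive level, because $j$ is not quiet at $d_j$. The itinerary also ends in round $R$.

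In a round $q<R$, write $v=v_q$ and let $\ell$ be its level. If $\phi^v_j\le s(v)$, the itinerary is \emph{abandoned}. Otherwise, let $c$ be the cell of $v$ that contains $\phi^v_j$. There are two cases.
\begin{itemize}
\item[(a)] If $d_j\in c$, set $v_{q+1}=c$. The round has one \emph{checkpoint}, at time $s(c)$.
\item[(b)] If $d_j\notin c$, let $u$ be the lowest node containing both $c$ and $d_j$, and set $v_{q+1}=u_{\mathrm r}$. The level $b$ of $u_{\mathrm r}$ lies in $[\ell^-,\ell)$, so $\ell^-$ is an anchor of $b$. For each anchor $g\ge\ell^-$ of $b$, the round has a checkpoint at time $e(x)+1$, where $x$ is the node of level $g$ that contains $c$. These checkpoints are ordered by increasing $g$.
\end{itemize}
In both cases, the last checkpoint of the round is at time $s(v_{q+1})\le d_j$.

\textbf{The algorithm.}
Job $j$ is run at the earliest of the following occasions, if there is one.
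\begin{itemize}
\item[(i)] It is caught.
\item[(ii)] Its alarm occurs at time $s(w)$, where $w$ is its tag.
\item[(iii)] Round $R$ of one of its itineraries takes place.
\item[(iv)] Its tag is $w$, a round $q$ of the itinerary $(j,w)$ has $s(v_q)<\tau_j\le s(v_{q+1})$, and the first checkpoint of this round at or after $\tau_j$ is reached.
\end{itemize}
Alarms and itineraries are defined regardless of whether $j$ has already been run. When bounding the cost, we may count $j$ at every such occasion.

\begin{lemma}\label{lem:partial}
This is a partial algorithm.
\end{lemma}
\begin{proof}
All decisions are online, and all occasions lie in the window of $j$. Fix $J$, and let $j$ be a job that is never caught, with tag $w$. If $\tau_j=s(w)$, then (ii) applies. Otherwise $j$ is quiet from $s(w)$ through $\tau_j-1$. So (iii) or (iv) applies unless the itinerary $(j,w)$ is abandoned. This itinerary consults at most $R$ forecasts, at distinct nodes. Each of them causes abandonment with conditional probability less than $\theta$, because $j$ is quiet. The total probability of abandonment is at most $R\theta=1/2$.
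\end{proof}

\begin{lemma}\label{lem:forced}
The occasions of type (iii) have expected cost $O(k^3)\cdot\opt$.
\end{lemma}
\begin{proof}
Let $G^q_v$ be the set of jobs having an itinerary whose round $q$ takes place at $v$. Let $\omega(v)$ be $k$ plus the number of ones in the binary expansion of the level of $v$. Define
\[
P_q=\sum_v\omega(v)\,\E f(G^q_v).
\]
Each job of $G^0_v$ is quiet at $s(v)$, so it belongs to $\rho[v]$ with conditional probability at least $1/2$. Lemma~\ref{lem:sample} gives $P_0\le4kL\,\E\,\cost(\rho)$.

Fix $q<R$ and $v$. Let $S_{v'}$ be the set of jobs of $G^q_v$ whose next node is $v'$ and that are quiet at $s(v')$. Applying Lemma~\ref{lem:sample} at time $s(v')$ gives
\[
(1-\theta)\,\E f(S_{v'})\le\E f(\{j\in S_{v'}:\rho_j>s(v')\}).
\]
Apply Lemma~\ref{lem:two} to $\phi^v$, $\rho$, and the set
\[
G=\{j\in G^q_v:\ \phi^v_j>s(v),\ \rho_j>s(v)\}.
\]
A job of $S_{v'}$ with $\rho_j>s(v')$ lies in $D_{v'}$ in case (a). In case (b) it lies in $W_u$, where $v'=u_{\mathrm r}$.

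The set $G^q_v$ is determined before $\phi^v$ is drawn. Given the information available at that moment, $\phi^v$ and $\rho$ are independent and identically distributed. Hence $\E f(W_u)=\E f(W'_u)$, and
\[
\E\Bigl[\sum_cf(D_c)+2\sum_uf(W_u)\Bigr]\le\E f(G^q_v)+3\,\E\Delta_v(\rho).
\]
In case (a), $\omega(v')=\omega(v)-1$. In case (b), $\omega(v')\le2k\le2(\omega(v)-1)$. Also, since $\omega(v)\le 2k$ and $\theta\le1/(4k)$,
\[
\frac{\omega(v)-1}{1-\theta}\le\Bigl(1-\frac1{4k}\Bigr)\omega(v)\le2k.
\]
Summing over $v$ gives $P_{q+1}\le(1-\frac1{4k})P_q+6k\Delta$. Since $(1-\frac1{4k})^R\le e^{-k}\le1/L$, we obtain
\[
P_R\le4k\,\E\,\cost(\rho)+24k^2\Delta=O(k^4)\cdot\opt.
\]
The expected cost of type (iii) is at most $P_R/k$.
\end{proof}

\begin{lemma}\label{lem:checkpoints}
The occasions of type (iv) have expected cost $O(k^7)\cdot\opt$.
\end{lemma}
\begin{proof}
\emph{Decoupling.}
For the analysis only, draw a sample $J^t$ at time $t-1$ for every $t\ge1$. Let $\widetilde N^w_t$ be the set $N^w_t$ of this sample. Let $\cG_t$ be generated by $\cF_t$, the forecasts drawn up to time $t$, and $J^1,\dots,J^t$. Given $\cG_{t-1}$, the families $(N^w_t)_w$ and $(\widetilde N^w_t)_w$ have the same law.

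Identify a checkpoint by its round number $q$, the node $v$ of the round, its case, and the node $c$ or $x$ that defines it. Consider a triple $(j,w,t)$ with $t>s(w)$ and with $j$ in $N^w_t$ or $\widetilde N^w_t$. Then $j$ is quiet at time $t-1$. So $\cG_{t-1}$ determines the checkpoint, if any, at which rule (iv) would run $j$ after an alarm at time $t$ with tag $w$. We say that the triple is \emph{sent} to this checkpoint.

Call the triple \emph{live} if $j\in\widetilde N^w_t$ and $\rho_j\ge t$, where $\rho$ refers to the true instance. For a checkpoint $z$, consider the triples sent to $z$. Let $M_z$ be the set of jobs of those with $j\in N^w_t$. Define $\widetilde M_z$ from those with $j\in\widetilde N^w_t$, and $M^*_z$ from the live ones. Then
\begin{equation}\label{eq:live}
\E f(M_z)\le2\,\E f(\widetilde M_z)\le4\,\E f(M^*_z).
\end{equation}
The first inequality is Lemma~\ref{lem:decouple}. The second is Lemma~\ref{lem:doob}, for the filtration generated by $\cG_{t-1}$ and $J^t$. It applies because a job that is quiet at time $t-1$ has $\rho_j\ge t$ with conditional probability at least $1/2$.

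\emph{The live jobs stay cheap from round to round.}
Let $H^q_v$ be the set of jobs $j$ that have a live triple $(j,w,t)$ such that round $q$ of $(j,w)$ takes place at $v$ and $s(v)<t$. Put $h_q=\sum_vf(H^q_v)$. We have $H^0_w\subseteq\bigcup_{t>s(w)}\widetilde N^w_t$. So Lemma~\ref{lem:decouple} and \eqref{eq:alarms} give $\E h_0=O(k^4)\cdot\opt$.

For $q<R$, let $G=\{j\in H^q_v:\phi^v_j>s(v)\}$. Both $\phi^v$ and $\rho$ run every job of $G$ inside $v$. Suppose a job enters $H^{q+1}_{v'}$ through a round at $v$. Then it lies in $G$, and $\rho_j\in v'$ because $s(v')<t\le\rho_j\le d_j$. In the notation of Lemma~\ref{lem:two}, it therefore lies in $D_{v'}$ in case (a), and in $W_u$ with $v'=u_{\mathrm r}$ in case (b). That lemma gives, for every outcome,
\[
h_{q+1}\le h_q+\sum_v\bigl(2\Delta_v(\phi^v)+\Delta_v(\rho)\bigr).
\]
By \eqref{eq:Delta}, for all $q\le R$,
\begin{equation}\label{eq:hq}
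\E h_q\le\E h_0+3R\Delta=O(k^4)\cdot\opt .
\end{equation}

\emph{The cost of one round.}
Fix $q<R$ and a node $v$ of level $\ell$, and keep the set $G$ from above. Every checkpoint $z$ of round $q$ at $v$ has $M^*_z\subseteq G$. Let $B$ be the union of $\phi^v$ and $\rho$, restricted to $G$. By Lemma~\ref{lem:overlap},
\[
F_{\ell^-}(B)\le\Gamma:=2f(H^q_v)+\Delta_v(\phi^v)+\Delta_v(\rho).
\]

Each cell $c$ defines one checkpoint in case (a), and one checkpoint of level $\ell^-$ in case (b). For both of them, $M^*_z\subseteq B[c]$. So these checkpoints contribute at most $2\Gamma$ to $\sum_zf(M^*_z)$.

Now consider a checkpoint of case (b) defined by a node $x$ of level $g>\ell^-$. Let $(j,w,t)$ be a live triple sent to it, and let $x'$ be the cell of $x$ that contains $\phi^v_j$. The preceding checkpoint of $j$ was at time $e(x')+1$, so $\rho_j\ge t>e(x')$. Also $d_j\in x^+$, because $g$ is an anchor of $b$ and hence $b<g^+$. It follows that
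\[
j\in B[x']\cap B[x^+\setminus x'].
\]
By Lemma~\ref{lem:overlap}, the checkpoints of level $g$ contribute at most $2(F_{g^-}(B)-F_{g^+}(B))$. All these levels satisfy $g^-\ge\ell^-$. Applying \eqref{eq:scales} to the sequence $\min\{F_i(B),F_{\ell^-}(B)\}$ bounds their total contribution by $2k\Gamma$.

Summing over $v$, the expected contribution of round $q$ is $O(k)(\E h_q+\Delta)$. By \eqref{eq:Delta} and \eqref{eq:hq}, this is $O(k^5)\cdot\opt$. There are $R=4k^2$ rounds, and \eqref{eq:live} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
By Lemma~\ref{lem:partial}, we have a partial algorithm. The four types of occasions are paid for by Lemma~\ref{lem:catch}, inequality \eqref{eq:alarms}, Lemma~\ref{lem:forced}, and Lemma~\ref{lem:checkpoints}, respectively. Since $f$ is subadditive, the expected cost is at most the sum of these bounds, which is $O(k^7)\cdot\opt$.
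\end{proof}

\section{Delay Costs and Heterogeneous Machines}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
Replace each job $j$ by \emph{tokens} $(j,t)$ for $r_j\le t\le d_j$. Token $(j,t)$ has window $[r_j,t]$. Its penalty $\pi(j,t)$ is $w_j(t+1)-w_j(t)$ if $t<d_j$, and is infinite if $t=d_j$. For a set $S$ of tokens, define
\[
f'(S)=\min_{S'\subseteq S}\bigl\{f(\text{jobs with a token in }S')+\pi(S\setminus S')\bigr\}.
\]
This function is finite. It is monotone, because a minimizer for a set can be restricted to any subset. It is also submodular. Indeed, given minimizers $A'$ for $A$ and $B'$ for $B$, use $A'\cup B'$ for $A\cup B$ and $A'\cap B'$ for $A\cap B$. Then no token is penalized more often than before, and the $f$-terms do not increase in total.

Consider a schedule that runs $j$ at time $s$. Run the tokens $(j,t)$ with $t\ge s$ at time $s$, and run the others at time $r_j$, paying their penalties. These penalties sum to $w_j(s)$. So the optimum of the token instance is at most the original optimum.

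Apply Theorem~\ref{thm:main} to the tokens. Whenever that algorithm runs a set $S$, take a minimizer $S'$, and run the pending jobs that have a token in $S'$. The infinite penalty ensures that $j$ is run by time $d_j$. If it is run at time $s$, then all tokens $(j,t)$ with $t<s$ were penalized, which pays for $w_j(s)$. So our cost is at most the cost of the token schedule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:machines}]
Divide time into blocks of $p$ timeslots. Treat each block as one timeslot, and replace each job by a unit job whose window consists of the blocks in which the job may start.

Let $S_i$ be the set of jobs that an optimal schedule starts in block $i$. Each of them runs in half of the $2p$ timeslots of blocks $i$ and $i+1$. By Lemma~\ref{lem:sample}, these timeslots cost at least $pf(S_i)$. So the original optimum is at least $p/2$ times the optimum for the unit jobs.

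Simulate the algorithm of Theorem~\ref{thm:main}, making the decision for each block in its last timeslot. A pending job whose last possible block is $i$ necessarily belongs to batch $i$, and we start it at its latest feasible time. We start the other jobs of batch $i$ in the last timeslot of the block, which is feasible for them. This is an online procedure. Batch $i$ runs only in blocks $i$ and $i+1$, so our cost is at most $2p$ times the simulated cost. The reduction loses a factor of 4.

Finally, fix a resource whose machine types have costs $c_m$ and capacities $B_m$. Let $\psi(h)$ be the cheapest cost of covering a load $h$. Define $\hat\psi(0)=0$, and $\hat\psi(h)=\min_mc_m(1+h/B_m)$ for $h>0$. Using machines of a single type shows that $\psi\le\hat\psi$. In an optimal cover, the type with the least cost per unit of capacity satisfies $c_m\le\psi(h)$ and $c_mh/B_m\le\psi(h)$. Hence $\hat\psi\le2\psi$. The function $\hat\psi$ is nondecreasing and concave, so $\hat\psi$ of the total demand is a monotone submodular function of the set of jobs. Summing over the resources gives a monotone submodular function within a factor of 2 of the true cost.
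\end{proof}

\section{Conclusion and Future Directions}

Submodularity alone reduces the competitive ratio of online batching from $O(\log T)$ to a polynomial in $\log\log T$, with either deadlines or delay costs. We have not optimized the exponent, and we prove no superconstant lower bound, so a constant ratio remains possible.

Two limitations come from the method. First, the dyadic tree requires integral times and a bound on the window length. It would be interesting to replace $T$ by the number of jobs when times are arbitrary real numbers. Second, for a finite universe the algorithm can be computed by solving a finite zero-sum game, but that game is very large. We leave open whether the same guarantee can be achieved in polynomial time with a value oracle for $f$.

\end{document}
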